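\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\ff{\varphi}
\def\ep{\varepsilon}
\def\Ha{\mathcal H}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\U{\mathcal U}
\def\neck{\mathcal N}
\def\mob{\mathbf m}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\spt{\operatorname{spt}}
\def\loc{\operatorname{loc}}
\def\sgn{\operatorname{sgn}}
\def\diam{\operatorname{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\title{On graphs of Sobolev and $BV$ homeomorphisms in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graph of a planar $BV$ homeomorphism is known to be rectifiable and to carry a boundaryless current of multiplicity one. For each of these two properties and each $n\ge3$ we find all exponents $p,q$ such that the property holds for every homeomorphism $f\in W^{1,p}$ with $f^{-1}\in W^{1,q}$. Rectifiability holds exactly when $\max\{p,q\}>n-1$; otherwise the largest possible Hausdorff dimension of the graph is $2n-\max\{p,q\}$. The current exists in a larger range, which includes all bi-$BV$ homeomorphisms in $\er^3$.
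\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\Omega\to\Omega'$ be a sense-preserving homeomorphism between bounded domains in $\rn$ and let $\Gamma(x)=(x,f(x))$. The graph $\Gamma(\Omega)$ is a topological manifold, and we ask whether weak differentiability of $f$ makes it a surface in the sense of geometric measure theory. The difficulty lies in the part of the graph above null sets. This part is $\Ha^n$-negligible for $W^{1,p}$ mappings with $p>n$ and for $W^{1,n}$ homeomorphisms, see \cite{MMi}, \cite{R}, \cite{MM}, \cite{MSZ}. For $p<n$ it need not be negligible, as Ponomarev \cite{P} has shown.

D'Onofrio, Mal\'y, Sbordone and Schiattarella \cite{DMSS} proved that, nevertheless, the whole graph of a planar $BV$ homeomorphism is $2$-rectifiable and carries a boundaryless current of multiplicity one. They left the spatial case open. We solve this problem; from now on $n\ge3$.

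By a \emph{gauge} we mean a function $A\colon[0,\infty)\to[0,\infty)$ such that $A(0)=0$ and $A(t)/t$ is positive and nondecreasing for $t>0$. Rectifiability is governed by the condition
\begin{equation}\label{cald}
\int_1^\infty\Bigl(\frac{t}{A(t)}\Bigr)^{\frac1{n-2}}dt<\infty .
\end{equation}

\begin{thm}\label{t:rect}
Let $A$ be a gauge.

{\rm(a)} Suppose that \eqref{cald} holds, $f\in W^{1,1}(\Omega,\rn)$ and $A(|Df|)\in L^1(\Omega)$. Then $\Gamma(\Omega)$ is $n$-rectifiable, in particular $\Ha^n(\Gamma(\Omega))<\infty$. Suitably oriented and taken with multiplicity one, it is a boundaryless current in $\Omega\times\Omega'$.

{\rm(b)} Suppose that \eqref{cald} fails. Then there is a homeomorphism $f$ of a ball onto itself such that $f,f^{-1}\in W^{1,n-1}$, the functions $A(|Df|)$ and $A(|Df^{-1}|)$ are integrable, and the graph has finite $\Ha^n$-measure but is not rectifiable.
\end{thm}

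Part (a) needs no assumption on the inverse. It applies to $W^{1,p}$ with $p>n-1$ and, by \cite{KKM}, whenever $Df$ is in the Lorentz space $L^{n-1,1}$. Condition \eqref{cald} is Calder\'on's condition \cite{Cal} in dimension $n-1$; for its role in differentiability of open mappings see \cite{KRSS}.

Below the threshold the graph can be much larger.

\begin{thm}\label{t:dim}
Let $1\le p\le n-1$. There is a homeomorphism $f$ of a ball onto itself such that $f,f^{-1}\in W^{1,p}$ and the graph of $f$ has Hausdorff dimension $2n-p$. No $W^{1,p}$ homeomorphism (for $p=1$, no $BV$ homeomorphism) has a graph of larger dimension.
\end{thm}

For $1\le p,q<\infty$ let $\Hom(p,q)$ be the class of sense-preserving homeomorphisms between bounded domains in $\rn$ with $f\in W^{1,p}$ and $f^{-1}\in W^{1,q}$. The graphs of $f$ and $f^{-1}$ are isometric. Hence \emph{all graphs in $\Hom(p,q)$ are rectifiable if and only if $\max\{p,q\}>n-1$}, and otherwise their maximal dimension is $2n-\max\{p,q\}$. At the threshold it jumps from $n+1$ to $n$.

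The other half of the planar theorem makes sense even for unrectifiable graphs. By a \emph{graph cycle} of $f$ we mean an $n$-current $T$ of locally finite mass in $\Omega\times\Omega'$ such that $\partial T=0$, $\spt T\subset\Gamma(\Omega)$, and the projections of $T$ to the two factors are the currents of integration over $\Omega$ and $\Omega'$. We call $T$ \emph{simple} if it is given by integration, with multiplicity one, over an oriented countably $n$-rectifiable set $R\subset\Gamma(\Omega)$.

\begin{thm}\label{t:cycle}
Let $1\le p,q<\infty$. The following are equivalent.

{\rm(i)} Every $f\in\Hom(p,q)$ has a graph cycle.

{\rm(ii)} Every $f\in\Hom(p,q)$ has a simple graph cycle.

{\rm(iii)} $\lfloor p\rfloor+\lfloor q\rfloor\ge n-1$, and $(p,q)$ is not a pair of integers with $p,q\ge2$ and $p+q=n-1$.

\noindent The equivalence remains true if $W^{1,1}$ is replaced by $BV$.
\end{thm}

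In dimension three we have a characterization.

\begin{thm}\label{t:three}
Let $n=3$. Then $f$ has a graph cycle if and only if $f,f^{-1}\in BV_{\loc}$. In this case it has a simple graph cycle for which $\Gamma(\Omega)\setminus R$ is purely $3$-unrectifiable.
\end{thm}

Thus for bi-$BV$ homeomorphisms in $\er^3$ the current survives, although the graph may have dimension $5$. For $n\ge4$ both halves of the planar theorem fail in this class.

The closest earlier results in space concern the inverse mapping. Cs\"ornyei, Hencl and Mal\'y \cite{CHM} proved that $f^{-1}\in BV_{\loc}$ if $f\in W^{1,n-1}$. For bi-$BV$ homeomorphisms in $\er^3$, Hencl, Kauranen and Luisto \cite{HKaL} showed that the distributional adjugate is a measure, and Hencl, Kauranen and Mal\'y \cite{HKaM} identified it with $Df^{-1}$. From \cite{DMSS} and \cite{HKaM} we take the idea of expressing minors through the degree. Our degree identity is a form of the invariance of linking numbers, which was used for Sobolev homeomorphisms in \cite{HM} and \cite{GH}. For currents carried by graphs in general see \cite{GMS}. Our density estimate plays the role of the fundamental estimate of \cite{DMSS}, and its proof follows the slicing argument of \cite{HKM} and \cite{O}.

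Most of our examples rest on the fact that segments have zero capacity when \eqref{cald} fails. This permits the thin tentacles known from \cite{Bes}, \cite{HZ} and \cite{BHM}. We use them to extend an \emph{arbitrary} homeomorphism between sufficiently small Cantor sets to a bi-Sobolev homeomorphism (Theorem \ref{t:ext}). If the two sets are small at different scales, the graph of such a homeomorphism can be large.

\section{Preliminaries}

We write $|E|$ for the Lebesgue measure and $\Ha^d$ for the Hausdorff measure. Positive constants $C,c$ may change from line to line. We refer to \cite{AFP} for $BV$ functions, to \cite{Fe} for currents and to \cite{FG} for the degree. A set is \emph{countably $n$-rectifiable} if $\Ha^n$-almost all of it is covered by countably many Lipschitz images of $\rn$, and \emph{$n$-rectifiable} if it also has finite $\Ha^n$-measure. It is \emph{purely $n$-unrectifiable} if it meets each countably $n$-rectifiable set in an $\Ha^n$-null set. By the area formula, a subset of $\er^{2n}$ is purely $n$-unrectifiable if its images under all coordinate projections $\pi\colon\er^{2n}\to\rn$ are null.

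We use the following local form of the rectifiable slices theorem.

\begin{prop}[White \cite{W}]\label{p:white}
Let $T$ be a locally normal $n$-current in an open subset of $\er^{2n}$. Suppose that for each coordinate projection $\pi$ and a.e.\ $w\in\rn$ the slice $\langle T,\pi,w\rangle$ is a purely atomic measure. Then $T$ is given by integration over an oriented countably $n$-rectifiable Borel set with a positive real multiplicity.
\end{prop}

\begin{rmrk}\label{r:cycle}
Let $T$ be a graph cycle of $f$. Both projections are injective on the graph, so the components of $T$ along $dx_1\wedge\dots\wedge dx_n$ and $dy_1\wedge\dots\wedge dy_n$ are the measures $\Gamma(E)\mapsto|E|$ and $\Gamma(E)\mapsto|f(E)|$. If $f$ is locally Lipschitz on an open set $U$, then above $U$ the current $T$ is the usual integration over the graph. This follows from \cite[4.1.15]{Fe}, as $(x,y)\mapsto\Gamma(x)$ is the identity on $\spt T$.
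\end{rmrk}

For a gauge $A$ set $\psi_A(\rho)=\sup\{t>0\colon A(t)/t<\rho^{2-n}\}$, where $\sup\emptyset=0$. By Fubini's theorem,
\begin{equation}\label{psi}
\int_0^\delta\psi_A(\rho)\,d\rho=\int_0^\infty\min\Bigl\{\delta,\Bigl(\frac t{A(t)}\Bigr)^{\frac1{n-2}}\Bigr\}\,dt,\qquad\delta>0,
\end{equation}
and this is finite exactly when \eqref{cald} holds.

\begin{lemma}\label{l:cutoff}
Suppose that \eqref{cald} fails and $\kappa,\ep>0$. Then there is a Lipschitz function $\lambda\colon\er^{n-1}\to[0,1]$ with support in $B(0,\ep)$ such that $\lambda(0)=1$ and $\int_{\{\lambda>0\}}A(\kappa(1+|D\lambda|))\,dz<\ep$.
\end{lemma}

\begin{proof}
For $\delta>0$ the gauge $\tilde A(t)=A(2\kappa t)/\delta$ also violates \eqref{cald}. By \eqref{psi} there is a bounded function $\ff$ on $(0,\delta)$ with $0\le\ff\le\frac12\psi_{\tilde A}$ and $\int\ff=1$. Then $\tilde A(\ff(\rho))\rho^{n-2}\le\ff(\rho)$. Set $\lambda(z)=\int_{|z|}^\delta\ff$ for $|z|<\delta$ and $\lambda=0$ elsewhere. Since $A(\kappa(1+t))\le A(2\kappa)+A(2\kappa t)$, the integral in question is at most $C\delta^{n-1}A(2\kappa)+C\delta$.
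\end{proof}

\section{The graph cycle}

Let $\W^0$ be the class of continuous mappings, $\W^1$ that of continuous $BV_{\loc}$ mappings, and $\W^k$, $k\ge2$, that of continuous $W^{1,k}_{\loc}$ mappings. Let $0\le k\le n-1$, let $h\colon\Omega\to\er^k$ belong to $\W^k$ and let $u\colon\Omega\to\er^{n-k}$ be smooth. Consider $\Phi=(u,h)$, with the components in any order. If $h_\ep$ are mollifications of $h$, then the Jacobians of $(u,h_\ep)$ are bounded in $L^1_{\loc}$ and converge weakly* to a measure, which we denote by $J_\Phi$.

\begin{lemma}\label{l:jac}
There is a Borel function $\sigma\colon\Omega\to\{-1,0,1\}$ with the following properties.

{\rm(a)} For each bounded Borel function $\ff$ with compact support in $\Omega$,
$$
\langle J_\Phi,\ff\rangle=\int_{\rn}\sum_{x\in\Phi^{-1}(w)}\sigma(x)\ff(x)\,dw,
$$
and the right-hand side converges absolutely.

{\rm(b)} If $k\le1$, or if $h\in W^{1,p}_{\loc}$ with $p>k$, then $|\Phi(\{\sigma=0\})|=0$. In particular, almost every fiber of $\Phi$ is then countable.

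{\rm(c)} If $V\subset\subset\Omega$ is open, then $\deg(\Phi,V,w)=\sum_{x\in V\cap\Phi^{-1}(w)}\sigma(x)$ for a.e.\ $w\notin\Phi(\partial V)$.
\end{lemma}

\begin{proof}
For $k=0$ all this is classical. Let $k\ge1$. The measure $J_\Phi$ vanishes on the critical set of $u$, and $\Phi$ maps this set to a null set by Sard's theorem. We put $\sigma=0$ there. Near any other point, a sense-preserving smooth change of variables reduces (a) and (b) to the case $\Phi(x)=(x_1,\dots,x_{n-k},h(x))$.

Let $k=1$. Then $J_\Phi=D_nh$ is the integral of the derivatives of the one-dimensional sections of $h$, see \cite[Section 3.11]{AFP}. Let $v$ be such a section, of bounded variation on a compact interval. By Banach's indicatrix theorem the number of solutions of $v=y$ is integrable in $y$, and the local extreme values of $v$ form a countable set. So for a.e.\ $y$ the solutions are finitely many alternating upcrossings and downcrossings. We put $\sigma=1$ at upcrossings, $\sigma=-1$ at downcrossings and $\sigma=0$ elsewhere. Then $v(\beta)-v(\alpha)=\int\sum_{(\alpha,\beta)\cap v^{-1}(y)}\sigma\,dy$, and Fubini's theorem gives (a) and (b).

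Let $k\ge2$. Outside a Borel null set $N$, the domain is a countable union of sets on which $\Phi$ is Lipschitz. Put $\sigma=0$ on $N$ and $\sigma=\sgn\det D\Phi$ elsewhere. The area formula gives (a) and $|\Phi(\{\sigma=0\}\setminus N)|=0$. If $p>k$, then $h$ maps null sets to null sets on almost every $k$-plane $\{u=\text{const}\}$ by \cite{MMi}. Hence the analytic set $\Phi(N)$ is null by Fubini's theorem.

Finally, let $\eta\in C_c(\rn\setminus\Phi(\partial V))$. Passing to the limit in the degree formula for $(u,h_\ep)$ we get $\int_V\eta\circ\Phi\,dJ_\Phi=\int\eta(w)\deg(\Phi,V,w)\,dw$. Together with (a) this proves (c).
\end{proof}

\begin{thm}\label{t:exist}
Let $k,l\ge0$ be integers with $k+l=n-1$, $f\in\W^k$ and $g=f^{-1}\in\W^l$. Suppose that $\min\{k,l\}\le1$, or $f\in W^{1,p}_{\loc}$ with $p>k$, or $g\in W^{1,q}_{\loc}$ with $q>l$. Then $f$ has a simple graph cycle.
\end{thm}

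\begin{proof}
An $n$-form $\omega=\ff\,dx_I\wedge dy_J$ with $\ff\in C_c^\infty(\Omega\times\Omega')$ satisfies exactly one of the conditions $|J|\le k$, $|I|\le l$. Accordingly we set
\begin{equation}\label{howT}
T(\omega)=
\begin{cases}
\lim_{\ep\to0}\int(\id,f_\ep)^*\omega=\langle J_{(x_I,f_J)},\ff\circ\Gamma\rangle,&|J|\le k,\\[2pt]
\lim_{\ep\to0}\int(g_\ep,\id)^*\omega=\langle J_{(g_I,y_J)},\ff\circ\Gamma\circ g\rangle,&|I|\le l.
\end{cases}
\end{equation}
This current has locally finite mass, is supported on the graph and has the required projections.

We show that $T(d\omega)=0$ for each $(n-1)$-form $\omega=\ff\,dx_I\wedge dy_J$. If $|J|<k$ or $|I|<l$, then all terms of $d\omega$ fall under the same line of \eqref{howT} and we use Stokes' theorem. So let $|J|=k$ and $|I|=l$. By linearity and density we may assume that $\ff=a(x)b(y)$ with nonnegative test functions $a,b$. Set $P=(x_I,f_J)$, $\Phi=(a,P)$ and $\Phi'=(b,P\circ g)=(b,g_I,y_J)$. Then
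$$
T(d\omega)=\langle J_\Phi,b\circ f\rangle+\langle J_{\Phi'},a\circ g\rangle .
$$
Lemma \ref{l:jac}(b) applies to at least one of $\Phi$, $\Phi'$. By Fubini's theorem the $\sigma$-compact set
$$
Z=\{(a(x),b(f(x)),P(x))\colon x\in\Omega\}\subset\er^{n+1}
$$
is therefore null. For $s,t>0$ let $U_s=\{a>s\}$ and $V_t=\{b\circ f>t\}$. We use Lemma \ref{l:jac}(a),(c) and the invariance of the degree under composition with $f$ to obtain
$$
T(d\omega)=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\er^{n-1}}(d_1+d_2)\,dw\,ds\,dt,
$$
where
$$
d_1=\deg\bigl((a,P),V_t,(s,w)\bigr),\qquad d_2=\deg\bigl((b\circ f,P),U_s,(t,w)\bigr).
$$
Fix $(s,t,w)\notin Z$ and an open set $U$ with $\spt a\subset U\subset\subset\Omega$. The function $m=\min\{a-s,\,b\circ f-t\}$ is negative on $\partial U$. The homotopy $m-\tau$, $\tau\ge0$, shows that $\deg((m,P),U,(0,w))=0$. Since $(s,t,w)\notin Z$, the solutions of $(m,P)=(0,w)$ form two disjoint compact sets, namely $V_t\cap\{a=s,\,P=w\}$ and $U_s\cap\{b\circ f=t,\,P=w\}$. We have $m=a-s$ near the first one and $m=b\circ f-t$ near the second one. By excision, $d_1+d_2=0$. Hence $\partial T=0$.

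Thus $T$ is locally normal. Let $\pi$ be a coordinate projection. The slices $\langle T,\pi,w\rangle$ disintegrate the corresponding component of $T$ with respect to $\pi$. By \eqref{howT} and Lemma \ref{l:jac}(a),
\begin{equation}\label{slices}
\langle T,\pi,w\rangle=\sum_{z\in\Gamma(\Omega)\cap\pi^{-1}(w)}\sigma_\pi(z)\,\delta_z\qquad\text{for a.e.\ }w,
\end{equation}
with $\sigma_\pi\in\{-1,0,1\}$. By Proposition \ref{p:white}, $T$ is given by a countably rectifiable set $R\subset\Gamma(\Omega)$ and a multiplicity $\theta>0$. By the area formula, almost every slice has atoms of size $\theta$ at those points of $R$ where $\pi$ is injective on the approximate tangent space. So $\theta=1$ at $\Ha^n$-almost all such points. As $\pi$ varies, these points cover almost all of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Let $T$ be a graph cycle, $\ff\in C_c^\infty(\Omega)$, and let $\alpha_i$ be the exterior product of all $dx_m$, $m\ne i$. The identity $T(d(\ff\,y_j\,\alpha_i))=0$ and Remark \ref{r:cycle} give $\int f_jD_i\ff\,dx=\pm T(\ff\,dy_j\wedge\alpha_i)$. So $f\in BV_{\loc}$, and likewise $f^{-1}\in BV_{\loc}$.

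For the converse we use Theorem \ref{t:exist} with $k=l=1$. Now Lemma \ref{l:jac}(b) applies to every $\pi$. Hence for a.e.\ $w$ each point of $\Gamma(\Omega)\cap\pi^{-1}(w)$ is an atom in \eqref{slices}, and so it lies in $R$. Therefore $|\pi(\Gamma(\Omega)\setminus R)|=0$ for every $\pi$.
\end{proof}

\section{Density estimate and rectifiability}

\begin{thm}\label{t:density}
Under the assumptions of Theorem \ref{t:rect}(a), define a finite measure $\nu$ on the graph by
$$
\nu(\Gamma(E))=|E|+|f(E)|+\int_EA(|Df|)\,dx .
$$
If $B(x_0,r)\subset\Omega$ and $B(f(x_0),r)\subset\Omega'$, then
$$
\nu\bigl(B(x_0,r)\times B(f(x_0),r)\bigr)\ge c(n,A)\,r^n .
$$
\end{thm}

\begin{proof}
By scaling we may assume that $x_0=f(x_0)=0$ and $r=2$. If the domain $V=f^{-1}(B(0,1))$ is contained in $B(0,1)$, the term $|f(V)|$ gives the claim. Otherwise some path in $V\cap\overline B(0,1)$ joins $0$ to a unit vector $e$. For $0<t<1$ choose $z_t$ on this path with $z_t\cdot e=t$, and let $D_t$ be the open unit disc centered at $z_t$ in the hyperplane $\{x\cdot e=t\}$. Set $v=(2-|f|)^+$ and $E_t=D_t\cap\{v>0\}$. Then $v(z_t)\ge1$ and $E_t\subset B(0,2)\cap f^{-1}(B(0,2))$.

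For a.e.\ $t$, the function $v$ is a continuous Sobolev function on $D_t$. Write $\rho=|x-z_t|$. The Riesz potential estimate on $D_t$ and the inequality $\tau\rho^{2-n}\le A(\tau)+\psi_A(\rho)\rho^{2-n}$, $\tau\ge0$, yield
$$
\aligned
1&\le C\int_{E_t}(1+|Df|)\rho^{2-n}\,d\Ha^{n-1}\\
&\le C\int_{E_t}A(|Df|)\,d\Ha^{n-1}+C\int_{E_t}(1+\psi_A(\rho))\rho^{2-n}\,d\Ha^{n-1}.
\endaligned
$$
By \eqref{psi} the last integrand is a fixed integrable function on the unit disc. So the last term is less than $\frac12$ if $\Ha^{n-1}(E_t)$ is small. In any case $\int_{E_t}(1+A(|Df|))\,d\Ha^{n-1}\ge c$, and we integrate over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rect}(a)]
Theorem \ref{t:density} and the density theorem \cite[Thm.\ 2.56]{AFP} give $\Ha^n(\Gamma(E))\le C\nu(\Gamma(E))$ for Borel sets $E\subset\Omega$. In particular, the graph has finite measure. The integrand in \eqref{cald} is nonincreasing, so it is $O(1/t)$. Hence $A(t)\ge ct^{n-1}$ for large $t$ and $f\in W^{1,n-1}$. Theorem \ref{t:exist} with $k=n-1$, $l=0$ provides a simple graph cycle carried by a set $R$. Write $\Gamma(\Omega)\setminus R=\Gamma(E)$. By Remark \ref{r:cycle}, $|E|=|f(E)|=0$. Thus $\nu(\Gamma(E))=0$ and $\Ha^n(\Gamma(\Omega)\setminus R)=0$.
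\end{proof}

The upper bound for the dimension does not use injectivity.

\begin{prop}\label{p:upper}
Let $1\le p<n$ and let $f\in W^{1,p}(\Omega,\rn)$ be continuous; for $p=1$ we allow $f\in BV$. Then $\dim_{\Ha}\Gamma(\Omega)\le2n-p$.
\end{prop}

\begin{proof}
Let $\mu=|Df|^p\,dx$ (or $\mu=|Df|$), $\alpha>0$ and $d=2n-p+\alpha$. Divide a dyadic cube $Q_0\subset\subset\Omega$ into dyadic cubes $Q$ of side $r$, and let $f_Q$ be the mean of $f$ over $Q$. By continuity and the Poincar\'e inequality,
$$
|f(x)-f_Q|\le C\sum_{x\in Q'\subset Q}\bigl(\rho^{p-n}\mu(Q')\bigr)^{1/p},\qquad x\in Q,
$$
where $Q'$ is dyadic of side $\rho$. Hence the set $E_t=\{x\in Q\colon t<|f(x)-f_Q|\le2t\}$ is covered by the maximal, and thus disjoint, cubes $Q'\subset Q$ satisfying $\rho^{p-n}\mu(Q')\ge ct^p(\rho/r)^\alpha$. For $t\ge r$ we cover $\Gamma(E_t\cap Q')$ by $C(t/\rho)^n$ cubes of side $\rho$. Their contribution to the Hausdorff content $\Ha^d_\infty$ is at most $Ct^n\rho^{n-p+\alpha}\le Ct^{n-p}r^\alpha\mu(Q')$. The graph over $Q\cap\{|f-f_Q|\le r\}$ contributes $Cr^d$. We sum over $Q'$, over $t=2^jr\le\diam f(Q_0)$, $j\ge0$, and over $Q$. This gives $\Ha^d_\infty(\Gamma(Q_0))\le Cr^\alpha\mu(Q_0)+Cr^{d-n}$, which tends to $0$ as $r\to0$.
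\end{proof}

\section{Extension from Cantor sets}

In this section $A$ is a gauge which violates \eqref{cald}, for example $A(t)=t^p$ with $1\le p\le n-1$. A \emph{deformation} is a bi-Lipschitz homeomorphism $h$ of $\rn$ which is the identity outside a bounded set. We write
$$
\E_\kappa(h)=\int_{\{h\ne\id\}}\Bigl(A\bigl(\kappa(1+|Dh|)\bigr)+A\bigl(\kappa(1+|Dh^{-1}|)\bigr)\Bigr)dx=\E_\kappa(h^{-1}).
$$

\begin{defin}\label{d:movable}
A compact set $S\subset\rn$ is \emph{$A$-movable} if the following holds for all $\kappa,\ep>0$.

(i) $S$ is covered by finitely many disjoint open balls of radii less than $\ep$.

(ii) If $\tau\colon S\to\rn$ is locally constant and an open set $O$ contains all segments $[x,\tau(x)]$, $x\in S$, then there is a deformation $h$ with $\{h\ne\id\}\subset O$, $|h-\tau|<\ep$ on $S$ and $\E_\kappa(h)<\ep$.
\end{defin}

\subsection{Auxiliary mappings}
Write $x=(t,z)\in\er\times\er^{n-1}$. Let $\phi$ be an increasing bi-Lipschitz mapping of $\er$ which is the identity outside a bounded interval, and let $\lambda\colon\er^{n-1}\to[0,1]$ be Lipschitz with compact support. The \emph{shear}
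\begin{equation}\label{shear}
P(t,z)=\bigl(t+\lambda(z)(\phi(t)-t),\,z\bigr)
\end{equation}
is a deformation with $|DP|+|DP^{-1}|\le C_\phi(1+|D\lambda(z)|)$. By Lemma \ref{l:cutoff}, a shear can move one endpoint of a segment to the other, with arbitrarily small $\E_\kappa$ and with support in any given neighborhood of the segment.

To move a solid body we squeeze it first. Set $r=|z|$, $\|x\|=|t|+r$ and $D=\{\|x\|<4\}$. For $M\ge3$ let $\gamma(s)=3e^{M(s-3)}$, and let $\omega$ equal $1/M$ on $[0,3]$, equal $1$ on $[4,\infty)$ and be affine in between. Define
$$
H_1(x)=\Bigl(t,\ \min\{r,\gamma(\|x\|)\}\frac zr\Bigr),\qquad H_2(x)=\omega(\|x\|)\,x,\qquad H=H_2\circ H_1 .
$$
The mapping $H_1$ is the identity near the axis and for $\|x\|\ge3$. So $H$ is a deformation which is the identity outside $D$. Given $\ell>0$, let $P$ be a shear with $\phi(t)=t+\ell$ on $[-4,4]$ and $\phi(t)=t$ outside $(-5,\ell+5)$. We take $\lambda=1$ for $|z|\le\gamma(1)/M$, $\lambda=0$ for $|z|\ge\gamma(2)/M$, and $\lambda$ affine in $\log|z|$ in between. Then
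\begin{equation}\label{lambda}
|D\lambda(z)|\le\frac1{M|z|},\qquad\int_{\er^{n-1}}|D\lambda|^{n-1}dz=CM^{2-n}.
\end{equation}

\begin{lemma}\label{l:push}
The mapping $h=P\circ H$ sends $\{\|x\|\le1\}$ into $\overline B((\ell,0),1/M)$. For $1\le p\le n-1$ we have
\begin{equation}\label{push}
\int_D(1+|Dh|)^p\,dx+\int_{h(D)}(1+|Dh^{-1}|)^p\,dy\le C(1+\ell)^p .
\end{equation}
Moreover, $|DH|\le C$ and $|DH^{-1}(t,z)|\le C/|z|$ in $D$. The constants depend only on $n$.
\end{lemma}

\begin{proof}
On $D$ we have $h=H+\ell\,(\lambda\circ H)\,e_1$, and $\lambda\circ H=1$ for $\|x\|\le1$. This gives the first claim. Further, $J_h=J_H$ on $D$ and $|h(D)|=|D|$. By H\"older's inequality it suffices to bound the integrals of $|Dh|^{n-1}$ and $|(Dh)^{-1}|^{n-1}J_H$ over $D$. Let $r'$ be the distance of $H(x)$ from the axis and $\Lambda=|D\lambda|\circ H\le1/(Mr')$. Then
$$
|Dh|\le|DH|+\ell\Lambda|Dr'|,\qquad|(Dh)^{-1}|\le|(DH)^{-1}|+\ell\Lambda\,|(DH)^{-1}e_1| .
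$$

Consider first the set where $\gamma(\|x\|)<r$. Here $H$ is given by $t'=t/M$ and $r'=\gamma(|t|+r)/M$. So $dr'=Mr'(dr\pm dt)$ and $Mr'\le r\le3$. It follows that
$$
|DH|+\Lambda|Dr'|\le C,\quad|(DH)^{-1}|\le\frac C{r'},\quad|(DH)^{-1}e_1|\le2M,\quad J_H=\frac{(r')^{n-1}}{r^{n-2}} .
$$
Both integrands are thus at most $C(1+\ell)^{n-1}r^{2-n}$, and $r^{2-n}$ is integrable over $D$.

On the rest of $D$ we have $H=H_2$, $r'=\omega r$ and $DH=\omega I+\omega'\,x\otimes\nabla\|x\|$. Hence
$$
|DH|\le C,\qquad|(DH)^{-1}|\le\frac C\omega\le\frac C{r'},\qquad J_H=\omega^{n-1}(\omega+\omega'\|x\|)\le C\omega^{n-1}.
$$
It remains to estimate the terms containing $\Lambda$. Where $\Lambda\ne0$ we have $e^{-3M}\le r\le3e^{-M}\le\omega$, so that $|Dr'|\le C\omega$. Since $\Lambda\omega\le1/(Mr)$, the integral of $(\Lambda\omega)^{n-1}$ over this part of $D$ is at most $CM^{2-n}$. This settles $Dh$. If $\|x\|<3$, then $DH=I/M$ and
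$$
\bigl(\Lambda|(DH)^{-1}e_1|\bigr)^{n-1}J_H=M^{n-2}(\Lambda\omega)^{n-1}.
$$
If $3<\|x\|<4$ and $\Lambda\ne0$, we write $te_1=x-(0,z)$, where $|t|\ge2$. Since $(DH)^{-1}x=x/(\omega+\omega'\|x\|)$, $\omega'\ge\frac23$ and $r\le\omega$, we get $|(DH)^{-1}e_1|\le C$. So the same expression is at most $C(\Lambda\omega)^{n-1}$. In both cases its integral is bounded.
\end{proof}

\subsection{Movable sets}

\begin{lemma}\label{l:movable}
Let $S\subset[0,1]^n$ be compact, and suppose that $S\subset2^{-m}\mathbb Z^n+[0,\rho_m]^n$ for all $m$ from an infinite set of positive integers.

{\rm(a)} There are numbers $r_A(m)>0$, independent of $S$, such that $S$ is $A$-movable if $\rho_m\le r_A(m)$ for these $m$.

{\rm(b)} If $A(t)=t^p$, $1\le p\le n-1$, and $2^{mn}\rho_m^{n-p}\to0$ along these $m$, then $S$ is $A$-movable.
\end{lemma}

\begin{proof}
We require $r_A(m)\le4^{-m}$. Then $2^m\rho_m\to0$ in both cases, which gives (i) of Definition \ref{d:movable}. Let $\tau$ be as in (ii) and let $m$ be large. Denote by $a_i$ the points of $2^{-m}\mathbb Z^n\cap[0,1]^n$ whose cubes $a_i+[0,\rho_m]^n$ meet $S$. On the part of $S$ in the $i$-th cube, $\tau$ has a constant value $\tau_i$.

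There are points $b_i\ne a_i$ arbitrarily close to $\tau_i$ such that the lines $L_i$ through $a_i$ and $b_i$ are pairwise disjoint. Indeed, as $n\ge3$, we can choose $b_i$ successively outside the planes spanned by $a_i$ and $L_j$, $j<i$, and outside the lines through $a_i$ and $a_j$, $j\ne i$.

(a) Consider any subset $\{a_i\}$ of $2^{-m}\mathbb Z^n\cap[0,1]^n$ and any $\tau_i\in\overline B(0,m)$. Shears along the lines $L_i$ with disjoint supports give a deformation $h$ with $\E_m(h)<1/m$ and $|h(a_i)-\tau_i|<1/m$, supported in the open $1/m$-neighborhood of $\bigcup_i[a_i,\tau_i]$. The same $h$ works for all nearby $(\tau_i)$, and $|h-\tau_i|<1/m$ holds near $a_i$. By compactness there is $r_A(m)>0$ such that for all these data $h$ can be chosen with $|h-\tau_i|<1/m$ on $a_i+[0,r_A(m)]^n$. For large $m$ this yields (ii).

(b) Let $\rho=n\rho_m$ and $|b_i-\tau_i|<\rho$. Take a similarity of ratio $\rho$ which sends $0$ to $a_i$ and $(\ell_i,0)$ to $b_i$; here $\ell_i\le C/\rho$ with $C=C(\tau)$. We use it to transplant $D,H,P$ of Lemma \ref{l:push} to $D_i,H^{(i)},P^{(i)}$. The $i$-th cube lies in the copy of $\{\|x\|\le1\}$, and the sets $D_i$ are disjoint. For large $M$ the shears $P^{(i)}$ are supported in disjoint thin tubes $T_i$. Let $H^*$ be the composition of all $H^{(i)}$, let $P^*$ be that of all $P^{(i)}$, and set $h=P^*\circ H^*$. Then $|h-\tau|\le2\rho$ on $S$, and $h$ is supported within distance $C\rho$ of $\bigcup_i[a_i,\tau_i]$.

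Let $E=\bigcup_j(T_j\setminus D_j)$. As $M\to\infty$, the tube $T_j$ keeps a positive distance from $L_i$ for $i\ne j$. By the last claim of Lemma \ref{l:push}, $DH^*$ and its inverse matrix are bounded on $(H^*)^{-1}(E)$ independently of $M$. So by \eqref{lambda} the contribution of this set and of its image to $\E_\kappa(h)$ tends to $0$. Outside this set, $h=P^{(i)}\circ H^{(i)}$ on $D_i$ and $h=\id$ off $\bigcup_iD_i$. By \eqref{push},
$$
\limsup_{M\to\infty}\E_\kappa(h)\le C\kappa^p\sum_i\rho^n(1+\ell_i)^p\le C\kappa^p\,2^{mn}\rho_m^{n-p}.
$$
We choose first $m$ and then $M$ large.
\end{proof}

\subsection{The extension}

\begin{thm}\label{t:ext}
Let $S,S'$ be $A$-movable subsets of an open ball $B$. Then each homeomorphism $\ff\colon S\to S'$ extends to a homeomorphism $f$ of $\rn$ which is the identity outside $B$, is locally bi-Lipschitz outside $S$, and satisfies $f,f^{-1}\in W^{1,1}(B,\rn)$ and $A(|Df|),A(|Df^{-1}|)\in L^1(B)$.
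\end{thm}

\begin{proof}
Call a deformation $F'$ an \emph{$\ep$-change} of a deformation $F$ if
$$
\int_{\{F'\ne F\}}A(1+|DF|+|DF'|)\,dx<\ep
$$
and the same holds for the inverses. Given $F$, there is $\kappa$ such that $F\circ h$ and $h^{\pm1}\circ F$ are $\ep$-changes of $F$ whenever $\E_\kappa(h)$ is small enough. Below we perform a sequence of such compositions, and we always arrange that the $i$-th one is a $2^{-i}$-change.

We construct deformations $f_k$ and finite families $\U_k$ of disjoint domains covering $S$ such that $\ff(S\cap W)\subset f_k(W)$ for $W\in\U_k$. We start with $f_0=\id$ and $\U_0=\{B\}$.

Let $f_k$ and $\U_k$ be given. Cover $S$ by finitely many disjoint open balls $U$, each contained in some $W\in\U_k$. Cover $S'$ by finitely many disjoint open balls $V$, each contained in some $f_k(W)$. We take all diameters less than $2^{-k}$. List the nonempty sets $U\cap\ff^{-1}(V)$ as $S_j=U_j\cap\ff^{-1}(V_j)$; the balls may repeat. These sets form a partition of $S$ into compact sets. For each $j$ there is $W\in\U_k$ with $U_j\subset W$ and $V_j\subset f_k(W)$.

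Choose distinct points $a_j\in U_j$. One at a time, we move the points $f_k(a_j)$ into $V_j$ by shears along polygonal paths in $f_k(W)$ which avoid the other points. We obtain a deformation $F$ with $F(a_j)\in V_j$. Choose disjoint open balls $B_j\subset U_j$ centered at $a_j$ such that $F(B_j)\subset V_j$. By movability there are deformations $h$ and $h'$, equal to the identity outside $\bigcup_jU_j$ and $\bigcup_jV_j$ respectively, such that
$$
h(S_j)\subset B_j,\qquad h'(\ff(S_j))\subset F(B_j).
$$
Here $h$ is chosen after $F$, and $h'$ after $F\circ h$. Set
$$
f_{k+1}=(h')^{-1}\circ F\circ h,\qquad W_j=h^{-1}(B_j),\qquad\U_{k+1}=\{W_j\}_j .
$$
Since $h$ preserves each $U_j$ and $h'$ preserves each $V_j$, we have
$$
S_j\subset W_j\subset U_j,\qquad\ff(S_j)\subset f_{k+1}(W_j)\subset V_j .
$$

For $m>k$ we have $f_m=f_k$ outside $\bigcup\U_k$ and $f_m(W)=f_k(W)$ for $W\in\U_k$. The diameters of $W$ and $f_k(W)$ tend to zero. Therefore $f_k$ and $f_k^{-1}$ converge uniformly, and $f=\lim f_k$ is a homeomorphism extending $\ff$. Near any point outside $S$ it agrees with some $f_k$. The changes are summable and $A(t)\ge A(1)t$ for $t\ge1$. So $Df_k$ converges in $L^1(B)$ and is eventually constant at almost every point, while $\int_BA(|Df_k|)$ stays bounded. We conclude by Fatou's lemma. The same argument applies to the inverse.
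\end{proof}

\section{Examples of unrectifiable graphs}

We adapt the classical construction of two small sets with a large product by alternating blocks of zero digits, see \cite[Chapter 7]{Fa}. Let $2=s_1<t_1<s_2<t_2<\dots$ be integers. Let $\Sigma$ be the compact set of all points
$$
(x,y)=\Bigl(\sum_{m\ge1}2^{-m}\xi_m,\ \sum_{m\ge1}2^{-m}\eta_m\Bigr),\qquad\xi_m,\eta_m\in\{0,1\}^n,
$$
such that for $i=1,2,\dots$
$$
\aligned
\xi_{s_{2i-1}}&=\eta_i,&\qquad\xi_m&=0\quad\text{for }s_{2i-1}<m\le t_{2i-1},\\
\eta_{s_{2i}}&=\xi_i,&\eta_m&=0\quad\text{for }s_{2i}<m\le t_{2i}.
\endaligned
$$
Let $S$ and $S'$ be the projections of $\Sigma$ to the two factors. The digits of $x$ are determined by $x$, as infinitely many of them vanish, and they include all digits of $y$. In the same way $y$ determines $x$. Hence $\Sigma$ is the graph of a homeomorphism $\ff\colon S\to S'$. The set $2^{-s_j}\mathbb Z^n+[0,2^{-t_j}]^n$ contains $S$ for odd $j$ and $S'$ for even $j$.

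Let $u(m)$ be the number of integers in $[1,m]\setminus\bigcup_j[s_j,t_j]$. Each prescribed digit depends only on earlier digits. So there are exactly $2^{n(m+u(m))}$ admissible initial strings of length $m$, and they correspond to distinct dyadic cubes of side $2^{-m}$ which cover $\Sigma$. Choosing the free digits independently and uniformly we obtain a probability measure $\mu$ on $\Sigma$ with
\begin{equation}\label{frostman}
\mu(B(z,2^{-m}))\le C\,2^{-n(m+u(m))},\qquad z\in\er^{2n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Take $t_j=\lceil ns_j/(n-p)\rceil+j$ and $s_{j+1}=t_j^2$. By Lemma \ref{l:movable}(b) and Theorem \ref{t:ext}, $\Sigma$ lies in the graph of a homeomorphism $f$ with $f,f^{-1}\in W^{1,p}$. We have $\liminf u(m)/m=\lim s_j/t_j=(n-p)/n$. Hence $\dim_{\Ha}\Sigma\ge2n-p$ by \eqref{frostman}. The upper bound is Proposition \ref{p:upper}.
\end{proof}

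\begin{proof}[Proof of Theorem \ref{t:rect}(b)]
We may replace $A$ by $\max\{A(t),t^{n-1}\}$. Indeed, this replaces the nonincreasing integrand $v$ of \eqref{cald} by $\min\{v,1/t\}$. Either $v\le1/t$ for large $t$, or the new integral over $(t/2,t)$ is at least $\frac12$ for arbitrarily large $t$. So \eqref{cald} still fails.

Take $s_{j+1}=t_j+1$ and $t_j\ge2s_j$ with $2^{-t_j}\le r_A(s_j)$. By Lemma \ref{l:movable}(a) and Theorem \ref{t:ext}, $\ff$ has an extension $f$ with the required regularity. Now $u\equiv1$, so that $0<\Ha^n(\Sigma)<\infty$. Each of the $2n$ coordinates maps $\Sigma$ to a null subset of $\er$, so $\Sigma$ is purely $n$-unrectifiable. By the area formula the rest of the graph has measure at most $C\int_{B\setminus S}(1+|Df|^{n-1}+|J_f|)\,dx<\infty$.
\end{proof}

\section{Examples without a graph cycle}

\subsection{The case $\lfloor p\rfloor+\lfloor q\rfloor\le n-2$}\label{ss:sub}
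Set $m=\lfloor p\rfloor+1$, so that $p<m$ and $q<n-m$. Write $x=(u,v)\in\er^m\times\er^{n-m}$, $\|x\|=\max\{|u|,|v|\}$ and $Z_r=\{\|x\|<r\}$. Let $\omega_\ep$ equal $\ep$ on $(-\infty,0]$, equal $1$ on $[1,\infty)$ and be affine in between. Define deformations $E_\ep$, $E'_\ep$ by
$$
E_\ep^{-1}(x)=(\omega_\ep(\|x\|-2)\,u,\ v),\qquad(E'_\ep)^{-1}(x)=(u,\ \omega_\ep(\|x\|-1)\,v).
$$
Uniformly in $\ep\in(0,1)$ we have $|DE_\ep^{-1}|\le C$, $|DE_\ep|\le C/|u|$ and $|DE'_\ep|\le C/|v|$ on $Z_3$.

Given $L$, take a diffeomorphism with compact support in the unit ball which maps the unit disc of $\{v=0\}$ to a surface of $\Ha^m$-measure greater than $L$. Let $\Theta$ consist of its rescaled copies in at least $c\eta^{-m}$ disjoint balls of radius $\eta$, contained in $Z_1$ and centered on $\{v=0\}$. Set
$$
\Psi=E'_{\ep'}\circ\Theta^{-1},\qquad h=\Psi^{-1}\circ E_\ep .
$$
We choose $\eta$, $\ep'$, $\ep$ in this order. The bi-Lipschitz constant of $\Theta$ depends only on $L$. Hence
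$$
\int_{Z_3}|Dh^{-1}|^q\le C\int_{Z_3}|D\Psi|^q\le C+C_L\int_{Z_1\cap\{|v|<\eta\}}|v|^{-q}\le C+1
$$
for small $\eta$. For $|u|<\ep$ and $|v|<1$ we have $h(u,v)=\Theta(u/\ep,\ep'v)$. If $\ep'$ is small, each of these mappings $h(\cdot,v)$ has $m$-dimensional area at least $cL$. So the graph of $h$ over $Z_3$ has measure at least $cL$. Finally, $h=E_\ep$ outside $E_\ep^{-1}(Z_2)$, whence $\int_{Z_3}|Dh|^p\le C+C_\Psi\,\ep^{m-p}\le C+1$ for small $\ep$.

Now we put rescaled copies of such mappings $h$ into disjoint copies of $Z_3$ shrinking to the origin, and we use the identity elsewhere. In each copy we take $L$ so large that the graph over it has measure at least $1$. The resulting homeomorphism of a ball belongs to $\Hom(p,q)$. By Remark \ref{r:cycle}, a graph cycle would have infinite mass near $(0,0)$. So there is none.

\subsection{The exceptional pairs: auxiliary mappings}
From now on $k,l\ge2$ are integers with $k+l=n-1$. We are going to compose two homeomorphisms, each of which sends a hyperplane onto a Sobolev surface of positive volume. Such surfaces were constructed in \cite{HZ}, following \cite{Bes}. We need in addition a Lipschitz inverse and a control of the neighboring hyperplanes.

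Let $B$ be the open unit ball of $\er^{k+1}$, with points $x=(u,s)\in\er^k\times\er$. For $0<\mu\le1$ let $\mob_\mu$ be the M\"obius transformation of $\overline B$ which multiplies the stereographic coordinate $u/(1+s)$ on $\partial B$ by $\mu$. Its conformal factor is
$$
|D\mob_\mu(x)|=\frac{1-a^2}{1+2as+a^2|x|^2},\qquad a=\frac{1-\mu}{1+\mu}.
$$
It lies between $\mu$ and $1/\mu$, and it is at most $4\mu$ for $s\ge0$. On the lower hemisphere it is at most $4\mu/(\mu^2+|u|^2)$. In the parameter $\log\mu$ these mappings are the flow of a bounded vector field. By a \emph{copy} of a mapping we mean its composition, on both sides, with translations and positive dilations.

For $0<\delta,\delta'<\frac12$ and $0<\tau<\delta'$ define
$$
\neck(r\vartheta)=g(r)\,\mob_{\mu(r)}(\vartheta),\qquad\mu(r)=\max\{r,\delta'\tau/r\},\qquad\tau\le r\le1,\ |\vartheta|=1,
$$
where $g$ is affine, $g(\tau)=1-\delta$ and $g(1)=1$. This is a bi-Lipschitz mapping between annuli. It is the identity on the outer sphere and a copy of $\mob_{\delta'}$ on the inner one. Since $|\mu'|/\mu=1/r$ and $\mu\ge r$, we have
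\begin{equation}\label{neck1}
|D\neck^{-1}|\le C/\delta,\qquad|D\neck|\le C\bigl(1+|D\mob_{\mu(r)}(\vartheta)|/r\bigr)\le C/r^2 .
\end{equation}
More precisely, with $\beta=\max\{s^2,\delta'\tau\}$,
\begin{equation}\label{neck2}
|D\neck(u,s)|\le
\begin{cases}
C\bigl(1+\delta'\tau/\max\{|u|,\tau\}^2\bigr),&s\ge-|u|,\\
C\bigl(1+\beta/(\beta^2+|u|^2)\bigr),&s<-|u|,
\end{cases}
\end{equation}
and $|D\neck|\le C$ where $s\ge-|u|$ and $r\ge\sqrt\tau$. In particular, $\int|D\neck(u,s)|^k\,du\le C$ for a.e.\ $s$.

\begin{lemma}\label{l:block}
For each $0<\delta<\frac12$ there are open balls $Q_i=B(a_i,(1-\delta)\rho_i)$, $i=1,\dots,N$, with disjoint closures in $B$ and with $\rho_i\le\frac12$, distinct points $c_i=(u_i,0)\in B$, a constant $L$, and a nondecreasing function $\omega$ with $\omega(0+)=0$, such that the following holds. For each $0<\delta'<\frac12$ and all sufficiently small $\tau$ there is a bi-Lipschitz homeomorphism
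$$
\Phi\colon\overline B\setminus\bigcup_iB(c_i,\tau\rho_i)\to\overline B\setminus\bigcup_iQ_i
$$
with these properties:

{\rm(a)} $\Phi=\mob_\delta$ on $\partial B$, and $\Phi$ maps $\partial B(c_i,\tau\rho_i)$ onto $\partial Q_i$ by a copy of $\mob_{\delta'}$;

{\rm(b)} $|B\setminus\bigcup_iQ_i|\le C\delta$ and $|\Phi(\{|s|\le t\})|\le\omega(t)$;

{\rm(c)} $|D\Phi^{-1}|\le L$, and $\int|D\Phi(u,s)|^k\,du\le L$ for a.e.\ $s$;

{\rm(d)} $\int|D_u\Phi(u,0)|^k\,du\le C(\delta+N\delta')$.

\noindent Here $C$ depends only on $k$.
\end{lemma}

\begin{proof}
The image of the upper half-ball under $\mob_\delta$ has measure at most $C\delta$. We fill the image of the open lower half-ball, up to measure $\delta$, by finitely many disjoint closed balls $\overline B(a_i,\rho_i)$ with $\rho_i\le\frac12$. This gives the first part of (b). After a small perturbation the points $b_i=\mob_\delta^{-1}(a_i)=(u_i,s_i)$ have distinct $u_i$. We modify $\mob_\delta$ in small neighborhoods of the points $b_i$, inside the lower half-ball, to a diffeomorphism $\Psi$ which near $b_i$ is the translation sending $b_i$ to $a_i$.

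Let $P$ consist of shears as in \eqref{shear} along the vertical segments $[b_i,c_i]$, with disjoint supports in $B$. The $i$-th shear uses $\phi(s)=s+s_i$ near $0$ and a cut-off function $\lambda(u-u_i)$, where $\lambda=1$ near $0$. So $P$ is a translation near $c_i$ and $P(c_i)=b_i$. Let $\neck^*$ be the copy of $\neck$ in each $B(a_i,\rho_i)$ and the identity outside these balls. Set $\Phi=\neck^*\circ\Psi\circ P$. Then (a) holds for small $\tau$.

We choose $\lambda$ so as to get (d). Where all cut-off functions vanish, $\Phi(u,0)=\mob_\delta(u,0)$, which contributes at most $C\delta^k$. If $\lambda(u-u_i)>0$, then $P(u,0)$ lies in $\{s\ge s_i\}$ and close to $[b_i,c_i]$, hence away from $b_j$ for $j\ne i$. Near such points outside $B(b_i,\sqrt\tau\rho_i)$, the estimates of $\neck$ give $|D(\neck^*\circ\Psi)|\le L_0$, with $L_0$ independent of $\lambda$, $\delta'$ and $\tau$. As $k\ge2$, we can fix a logarithmic cut-off function $\lambda$ such that the integral of $L_0^k|D_uP(u,0)|^k$ over these $u$ is less than $\delta$. For small $\tau$, the mapping $\Phi$ is a copy of $\neck$ on the remaining sets $\{|u-u_i|\le\sqrt\tau\rho_i\}$. By \eqref{neck2} each of them contributes at most $C(\tau^{k/2}+(\delta')^k)\le C\delta'$.

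Now $\Psi\circ P$ is a fixed bi-Lipschitz mapping which is a translation near each $c_i$. So (c) follows from \eqref{neck1} and \eqref{neck2}. Finally, $|\neck(\{r\le r_0\})|\le Cr_0$. By \eqref{neck1} we get $|\neck(E)|\le Cr_0+Cr_0^{-2k-2}|E|$ for each measurable $E$ and each $r_0\in(0,1)$. This gives the second part of (b).
\end{proof}

\subsection{The construction}
For $j=1,2,\dots$ let $\Phi_j$ and $L_j$ be given by Lemma \ref{l:block} with parameters $\delta=\delta_j$, $\delta'=\delta_{j+2}$ and $\tau=\tau_j$. We use the lemma in $\er^{k+1}$ for odd $j$, and in $\er^{l+1}$, with the exponent $l$, for even $j$.

The odd generations define a mapping $Y$ of $\er^{k+1}$. Outside $B$ it is a bi-Lipschitz homeomorphism which equals $\mob_{\delta_1}$ on $\partial B$ and the identity outside $2B$. The ball $B$ is the only \emph{cell} of generation $1$. In each cell of generation $j$ we let $Y$ be the copy of $\Phi_j$ matching the boundary values. The balls removed there are the cells of generation $j+2$. In the same way the even generations define a mapping $X$ of $\er^{l+1}$.

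Let $N_j$ be the number of cells of generation $j$; it depends only on $\delta_i$, $i<j$. Let $G_j$ be the union of the images of the copies of $\Phi_j$, so that $|G_j|\le C\delta_j$. Let $G_{-1}$ and $G_0$ be the complements of the unit balls in $(-2,2)^{k+1}$ and $(-2,2)^{l+1}$. We first choose all $\delta_j$ successively so that
\begin{equation}\label{howdelta}
N_j\delta_j\le c\,2^{-j},\qquad\delta_j\sum_{i<j}N_iL_i\le2^{-j},
\end{equation}
with $c$ so small that $\sum_{j\ge1}|G_j|$ is less than the measure of either unit ball. By Lemma \ref{l:block}(b), the part of $G_i$ which is the image of points with $|s|\le t$ has measure at most $\omega_i(t)$, where $\omega_i(0+)=0$. The function $\omega_i$ depends only on $(\delta_j)$ and on $\tau_1,\dots,\tau_{i-2}$. We can therefore choose $\tau_j$ successively, small enough for Lemma \ref{l:block} and such that
\begin{equation}\label{howtau}
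\tau_j\bigl(L_{j+2}+\delta_{j+2}^{-1}+N_{j+2}\bigr)\le2^{-j},\qquad N_{j+2}L_{j+2}\sum_{i=-1}^{j+1}\omega_i(\tau_j)\le2^{-j}.
\end{equation}

A cell of generation $j\ge3$ is centered on $\{s=0\}$. Its radius is at most $\tau_{j-2}$, and at most $2\tau_{j-2}$ times the radius of its image ball. If we fill the cells of generation $j$ with copies of $\mob_{\delta_j}$, we obtain homeomorphisms whose inverses are uniformly Lipschitz by \eqref{howtau}. These homeomorphisms converge uniformly. So $X$ and $Y$ extend to homeomorphisms with Lipschitz inverses.

The mapping $Y$ is locally bi-Lipschitz outside the intersection $E\times\{0\}$ of all odd generations, and $\Ha^1(E)=0$ by \eqref{howtau}. The compact set $K_Y=Y(E\times\{0\})$ has positive measure. By Lemma \ref{l:block}(d) and \eqref{howdelta},
\begin{equation}\label{trace}
\int_{|u|<1}|D_uY(u,0)|^k\,du\le C\sum_jN_j\delta_j<\infty .
\end{equation}
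Here and below we use that the $k$-energy of a $k$-dimensional slice is invariant under dilations of the domain, and that all image balls have radii at most $1$.

The set $Y(\{s>0\})$ has locally finite perimeter. Indeed, it is the increasing union of the images of $\{s>0\}$ with the closed cells of generation $j$ removed. The areas of their boundaries are locally bounded by \eqref{trace}, since the $N_j$ upper hemispheres contribute at most $CN_j\delta_j^k$. All this applies to $X$ and the corresponding set $K_X$ as well.

\subsection{Sobolev estimates}
Write the points of $\rn$ as $(u,s,v)\in\er^k\times\er\times\er^l$. Let $Y$ act on $(u,s)$ and $X$ on $(s,v)$, and set
$$
f=(Y\times\id)\circ(\id\times X^{-1}).
$$
This is a sense-preserving homeomorphism of $\Omega=(-2,2)^n$ onto itself. Writing $X^{-1}(x)=(s_X(x),v(x))$ and $Y^{-1}(y)=(u(y),s_Y(y))$, we have
$$
f(u,x)=\bigl(Y(u,s_X(x)),\,v(x)\bigr).
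$$
The mapping $f$ is locally Lipschitz outside the closed set $\{u\in E\}$, which is missed by almost every line parallel to a coordinate axis. So it is enough to estimate the pointwise derivative.

On the set $\{s_X=0\}$ we have $f=(Y(u,0),v(x))$, and $|Df|^k$ is integrable there by \eqref{trace}. Elsewhere $X^{-1}$ is locally bi-Lipschitz and $|Df|\le C(1+|DY(u,s_X(x))|)$ a.e. By Lemma \ref{l:block}(c), \eqref{howdelta} and \eqref{howtau},
$$
\aligned
\int_\Omega|Df|^k&\le C+C\sum_{j\ge3\text{ odd}}N_jL_j\,\bigl|\{x\in(-2,2)^{l+1}\colon0<|s_X(x)|\le\tau_{j-2}\}\bigr|\\
&\le C+C\sum_{j\ge3}N_jL_j\Bigl(\sum_{i<j}\omega_i(\tau_{j-2})+\sum_{i>j}\delta_i\Bigr)<\infty .
\endaligned
$$
The inverse has the same form with the roles of $X$ and $Y$ exchanged. Hence $f\in\Hom(k,l)$.

\subsection{Nonexistence of the cycle}\label{ss:none}
Suppose that $T$ is a graph cycle of $f$. The projection $\Pi(u,x;y,v)=(x,y)$ maps the graph homeomorphically onto the relatively closed subset $\{s_X(x)=s_Y(y)\}$ of $(-2,2)^{n+1}$. So $\Pi_\#T$ is a boundaryless $n$-current of locally finite mass in this cube. It is therefore the boundary of the $(n+1)$-current given by a function $\theta\in BV_{\loc}$.

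The function $\theta$ is constant on each of the connected open sets $\{s_Y>s_X\}$ and $\{s_Y<s_X\}$. The two constants differ. Indeed, near the corner $(2,\dots,2)$ both $X$ and $Y$ are the identity, and there $\Pi_\#T$ is the integration over a piece of a hyperplane by Remark \ref{r:cycle}. After an affine change of $\theta$ we have
$$
\theta=1\ \text{ on }\{s_Y>s_X\},\qquad\theta=0\ \text{ on }\{s_Y<s_X\}.
$$

For a.e.\ $x\in K_X$, the function $w=\theta(x,\cdot)-\chi_{\{s_Y>0\}}$ is in $BV_{\loc}$. It vanishes a.e.\ outside $K_Y$, because $s_X(x)=0$ and $\{s_Y=0\}\setminus K_Y$ is null. The set $K_Y$ is covered by finitely many disjoint open balls of radii less than any given $r$. The Poincar\'e inequality in these balls gives $\|w\|_1\le Cr\,|Dw|(K_Y)$, so $w=0$. Hence $\theta=0$ a.e.\ in $K_X\times K_Y$.

The same argument applies to $\theta(\cdot,y)-1+\chi_{\{s_X>0\}}$ for a.e.\ $y\in K_Y$. It shows that $\theta=1$ a.e.\ in $K_X\times K_Y$. As this set has positive measure, we have reached a contradiction.

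\begin{proof}[Proof of Theorem \ref{t:cycle}]
Assume (iii) and choose nonnegative integers $k\le p$, $l\le q$ with $k+l=n-1$. Then $\min\{k,l\}\le1$, or $p>k$, or $q>l$. So Theorem \ref{t:exist} gives (ii), also with $BV$ in place of $W^{1,1}$. Clearly (ii) implies (i). If (iii) fails, then Subsection \ref{ss:sub} or Subsection \ref{ss:none} shows that (i) fails.
\end{proof}

\end{document}
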